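\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathbf{i}}
\newcommand\one{\mathbf{1}}
\newcommand\CE{\mathcal{E}}
\newcommand\CK{\mathcal{K}}
\newcommand\CW{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real roots of Weyl polynomials on the whole line]{Real roots of random Weyl polynomials on the whole line: expectation, variance and fluctuations}
\author{Claude}
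\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_\R$ be the number of real zeros of a Weyl polynomial of degree $n$ whose coefficients are i.i.d.\ with mean zero and variance one. When the fourth moment is finite, we determine $\E N_\R$ up to an error $o(1)$, with an explicit term of order $\log n$. When it is infinite, we find the asymptotics of the deviation from the gaussian expectation, which is then negative and of larger order than $\log n$. With no assumption beyond finite variance, we show that $\Var N_\R$ has the gaussian asymptotics and that $N_\R$ satisfies a central limit theorem at the optimal rate $n^{-1/4}$. These results extend theorems of Aguirre, Nguyen and Wang and of Aguirre and Nguyen on subgaussian coefficients. The rate is new even for gaussian coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be i.i.d.\ copies of a real random variable $\xi$ with mean zero and variance one. The real zeros of sums $\sum_{i\le n}\xi_ip_i(x)$ have been studied for many bases $(p_i)$, the classical ones being the Kac, elliptic, trigonometric and Weyl bases. This paper concerns the Weyl polynomial
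\[
P_n(x)=\sum_{i=0}^n\xi_i\frac{x^i}{\sqrt{i!}} .
\]
We write $N_{I,\xi}$, or $N_I$, for its number of zeros in $I$, counted with multiplicity, and set $N_I=0$ if $P_n\equiv0$. The letter $G$ denotes a standard gaussian variable. The Kac--Rice formula gives $\E N_{\R,G}=(2/\pi+o(1))\sqrt n$; see \cite{EK}. Tao and Vu \cite{TV} showed that this leading term is the same whenever $\xi$ has a finite $(2+\eps)$-th moment.

\subsection{Finer statistics}
One then asks where the law of $\xi$ first becomes visible. Put $\kappa_3=\E\xi^3$ and $\kappa_4=\E\xi^4-3$ when these exist.

\emph{1. The expectation.} For Kac polynomials the law of $\xi$ enters only in the constant term \cite{DHNV,LN}. Aguirre, Nguyen and Wang found a larger effect for Weyl polynomials.

\begin{theorem}[\cite{ANW}]\label{thm:ANW}
Let $\xi$ be subgaussian. There is a linear combination $C_\xi$ of $\kappa_4$ and $\kappa_3^2$ such that, for fixed $0<c_1<c_2$, $0<c<1$ and for $I=[c_1M,c_2M]\subset[0,\sqrt n-M]$ with $M\to\infty$,
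\begin{align*}
\E N_{I,\xi}&=\E N_{I,G}+C_\xi\log(c_2/c_1)+o(1),\\
\E N_{[0,(1-c)\sqrt n],\xi}&=\E N_{[0,(1-c)\sqrt n],G}+(C_\xi/2+o(1))\log n .
\end{align*}
\end{theorem}

This leaves open the edge $\sqrt n$, the zeros beyond it, the negative axis and the terms of order smaller than $\log n$.

\emph{2. The variance and the fluctuations.} The gaussian case is due to Do and Vu.

\begin{theorem}[{\cite[Theorem 4]{DV}}]\label{thm:DV}
There is a constant $C_W=0.18198\ldots>0$ such that $\Var N_{\R,G}=(2C_W+o(1))\sqrt n$, and $N_{\R,G}$ is asymptotically normal.
\end{theorem}

For subgaussian $\xi$, the variance is shown in \cite{ANW} to be universal on $[0,(1-c)\sqrt n]$ and on the intervals $I$ above when $M$ is at least a power of $n$. That paper also conjectures a central limit theorem for $N_\R$. Aguirre and Nguyen \cite{AN} recently proved a central limit theorem for $N_{[0,\infty)}$ with subgaussian $\xi$, and they extended Theorem \ref{thm:DV} to \emph{symmetric} subgaussian $\xi$. They leave the removal of symmetry open and suggest that $2+\eps$ moments may suffice. For gaussian coefficients, Wang, Lu and Liu \cite{WLL} proved the Berry--Esseen bound $O(n^{-1/4}\log n)$ and predicted that the logarithm is unnecessary.

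\subsection{Main results}
Set
\[
C_1=-\frac1{64\pi^{3/2}},\qquad C_2=\frac{\sqrt2}{216\pi^{3/2}},\qquad C_\xi^+=C_1\kappa_4+C_2\kappa_3^2,\qquad C_\xi^-=C_1\kappa_4,
\]
and $T_\xi(n)=\E[\xi^4\log_+\min(\xi^4,n)]$. If $\E\xi^4<\infty$ then $T_\xi(n)=o(\log n)$. Moreover, $T_\xi(n)$ has a finite limit exactly when $\E\xi^4\log_+|\xi|<\infty$.

\begin{theorem}[Expectation, finite fourth moment]\label{thm:E}
Assume that $\E\xi^4<\infty$.
\begin{enumerate}[(i)]
\item (Up to the edge) If $a\to\infty$, $a\le b\le\sqrt n$ and $b/a$ is bounded, then
\[
\E N_{\pm[a,b],\xi}=\E N_{\pm[a,b],G}+C^\pm_\xi\log(b/a)+o(1).
\]
\item (The whole line) There are constants $c_\xi^+,c_\xi^-,c_\xi$ such that
\begin{align*}
\E N_{\pm(0,\infty),\xi}&=\frac{\sqrt n}\pi+\Big(\frac1{4\pi}+\frac{C^\pm_\xi}2\Big)\log n+\frac{|C_1|}2T_\xi(n)+c^\pm_\xi+o(1),\\
\E N_{\R,\xi}&=\frac2\pi\sqrt n+\Big(\frac1{2\pi}+C_1\kappa_4+\frac{C_2}2\kappa_3^2\Big)\log n+|C_1|T_\xi(n)+c_\xi+o(1).
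\end{align*}
\end{enumerate}
\end{theorem}

For example, random signs give $\E N_\R=\frac2\pi\sqrt n+(\frac1{2\pi}+\frac1{32\pi^{3/2}})\log n+c_\xi+o(1)$. The third moment acts on the positive axis only, so on average a skewed law has about $\frac12C_2\kappa_3^2\log n$ more positive zeros than negative ones.

\begin{remark}
The arXiv version of \cite{ANW} states $C_1=-7/(192\pi^{3/2})$ and $C_2=\sqrt2/(12\pi^{3/2})$. The discrepancy arises in Section 6 there. The Hermite indices of $P_n$ and $P_n'$ are interchanged in the Kac--Rice integral, and products $H_\alpha H_\beta$ appear where the Edgeworth series has $H_{\alpha+\beta}$. Indeed, interchanging the arguments of $K_4$ in Section \ref{sec:bulk} below produces the factor $-7/192$.
\end{remark}

To cover the remaining laws, define
\begin{equation}\label{eq:theta}
\chi(b)=\int_0^{|b|}(|b|-t)(1-e^{-t^2/2})\,dt,\qquad
\vartheta(a)=\frac1\pi\int_\R\exp\Big(-\frac{a^2}2e^{-\ell^2/2}\Big)\chi\big(a\ell e^{-\ell^2/4}\big)\,d\ell .
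\end{equation}
Note that $\vartheta(a)>0$ for $a\ne0$.

\begin{theorem}[Expectation, infinite fourth moment]\label{thm:heavy}
If $\E\xi^4=\infty$, then
\[
\E N_{\R,G}-\E N_{\R,\xi}=(1+o(1))\int_1^n\E\,\vartheta\big(\xi(2\pi t)^{-1/4}\big)\,dt,
\]
and the right side divided by $\log n$ tends to infinity.
\end{theorem}

For instance, if $\P(|\xi|>y)\asymp y^{-p}$ with $2<p<4$, the deficit has order $n^{1-p/4}$. The two theorems together identify the exact moment conditions.

\begin{corollary}
We have $\E N_{\R,\xi}-\E N_{\R,G}=O(\log n)$ if and only if $\E\xi^4<\infty$. An expansion $\E N_{\R,\xi}=\frac2\pi\sqrt n+a\log n+c+o(1)$ holds if and only if $\E\xi^4\log_+|\xi|<\infty$.
\end{corollary}

The last result needs no hypothesis beyond mean zero and variance one. Let $\Phi$ be the distribution function of $G$, and put $d_K(W)=\sup_z|\P(W-\E W\le z\sqrt{\Var W})-\Phi(z)|$.

\begin{theorem}[Variance and fluctuations]\label{thm:V}
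Let $I=I_n$ be intervals such that the length $L$ of $I\cap[-\sqrt n,\sqrt n]$ tends to infinity. If $I\not\subset[-\sqrt n,\sqrt n]$, assume that $L\ge\log^4n$. Then
\[
\E N_I=(1/\pi+o(1))L,\qquad \Var N_I=(C_W+o(1))L,\qquad d_K(N_I)\asymp L^{-1/2}.
\]
In particular, $\Var N_\R=(2C_W+o(1))\sqrt n$ and $d_K(N_\R)\asymp n^{-1/4}$.
\end{theorem}

This proves the Weyl case of the variance and central limit conjectures of \cite{ANW}, and it confirms the prediction of \cite{WLL}.

\medskip
\noindent{\bf Notation.} Throughout, $n$ is large. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\asymp Y$ means $X\ll Y\ll X$. The positive constants $c,C$ may depend on the law of $\xi$ and may change from line to line. We write $\ii=\sqrt{-1}$, $\phi=\Phi'$, $\hat\xi(u)=\E e^{\ii u\xi}$ and $\|\alpha\|_A=(\sum_{i\in A}\alpha_i^2)^{1/2}$.

\subsection{Method discussion}
Everything rests on the fact that nearly double zeros are rare (Proposition \ref{prop:nondeg}). We deduce this from one-dimensional small ball bounds, by perturbing the polynomial at its critical points. The argument is a quantitative relative of the one by which Michelen and Yakir \cite{MY} excluded double zeros of random Taylor series. As in \cite{LN}, the absence of double zeros is also what makes the constant term exist. Lacunary coefficients and Jensen's formula are used as in \cite{TV}.

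For the expectation we combine the Kac--Rice formula with an Edgeworth expansion, following the strategy of \cite{BCP,DNN,ANW}. The Diophantine analysis of \cite{ANW} is replaced by a short argument that also works at and beyond the edge (Lemma \ref{lem:char}). We keep the contribution of each single coefficient unexpanded, which removes the need for high moments.

For the fluctuations we use the localization of $P_n(\pm x)$ near the index $x^2$, grouping $x$ with $-x$ as in \cite{AN}. Local covariances come from a functional limit theorem, as in \cite{IKM}. The rate comes from Stein's method, with ideas of Chatterjee \cite{Ch} and of Shao and Zhang \cite{SZ}.

\section{Properties of the Weyl weights}\label{sec:weights}

For $x>0$ put $\lambda=x^2$ and
\[
w_i=\frac{\lambda^i/i!}{\sum_{j=0}^n\lambda^j/j!},\qquad 0\le i\le n .
\]
This is a unimodal law with mode $i_0=\min(n,\lfloor\lambda\rfloor)$. Let $\mu=\mu(x)$ be its mean and $\sigma=\sigma(x)$ its standard deviation, and set
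\[
\ell_i=\frac{i-\mu}\sigma,\qquad v_i=(\pm1)^i\sqrt{w_i},\qquad F(x)=\sum_i\xi_iv_i .
\]
The sign is $+$ when we count positive zeros and $-$ when we count negative ones. Thus $F(x)$ is a positive multiple of $P_n(\pm x)$, and
\begin{equation}\label{eq:orth}
F'(x)=\frac\sigma x\sum_i\xi_iv_i\ell_i,\qquad \sum v_i^2=\sum v_i^2\ell_i^2=1,\qquad \sum v_i^2\ell_i=0 .
\end{equation}
In particular, the Kac--Rice formula reads
\begin{equation}\label{eq:KRG}
\E N_{\pm J,G}=\frac1\pi\int_J\frac{\sigma(x)}x\,dx\qquad(J\subset(0,\infty)).
\end{equation}

In this section and the next, $x\in[\eps,\sqrt n/\eps]$ for a fixed $\eps\in(0,1/2]$, on which constants may depend. We take $\eps=1/2$ everywhere except in the proof of Lemma \ref{lem:ends}(b).

\begin{lemma}\label{lem:w}
The following hold.
\begin{enumerate}[(a)]
\item $\sigma\asymp1+\dfrac{\min(x,\sqrt n)}{1+(x-\sqrt n)_+}$, \ $|\mu-i_0|\ll\sigma$, \ and $\sigma^2\ll1+i_0\asymp1+\lambda$.
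\item $w_{i_0}\asymp1/\sigma$, and $w_i\ll\sigma^{-1}e^{-c|\ell_i|}$ for all $i$.
\item $|\log(w_i/w_{i-1})|\ll(1+|\ell_i|)/\sigma$ for $\max(1,i_0/2)\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the expression compared with $\sigma$ in (a). Checking $x\le\sqrt n$ and $x>\sqrt n$ separately gives
\[
s+(\lambda-n)_+\asymp(1+\lambda)/s .
\]
We have $w_i/w_{i-1}=\lambda/i$ and
\[
\frac{|\lambda-i|}{\lambda+|\lambda-i|}\le\Big|\log\frac\lambda i\Big|\le\frac{|\lambda-i|}{\min(\lambda,i)} .
\]
If $|i-i_0|\ge2s$, then $|\lambda-i|\ge s+(\lambda-n)_+$, so $|\log(\lambda/i)|\gg1/s$. By unimodality, $w_i\ll w_{i_0}e^{-c|i-i_0|/s}$ for all $i$. If $i\ge\max(1,i_0/2)$, then
\[
\Big|\log\frac\lambda i\Big|\ll\frac{1+|i-i_0|+(\lambda-n)_+}{1+\lambda}\ll\frac1s\Big(1+\frac{|i-i_0|}s\Big).
\]
Hence $w_i\asymp w_{i_0}$ on a run of at least $\max(2,cs)$ consecutive indices containing $i_0$. These two bounds give $w_{i_0}\asymp1/s$, $|\mu-i_0|\ll s$ and $\sigma\asymp s$, and the lemma follows.
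\end{proof}

To study the zeros near $x$ we use the entire functions
\[
f(z)=\sum_i\xi_iv_ie^{z\ell_i},\qquad \CW(z)=\sum_iw_ie^{2z\ell_i},
\]
for which $F(xe^{u/\sigma})=f(u)/\sqrt{\CW(u)}$. By Lemma \ref{lem:w}(b) we can fix $r>0$ so small that
\[
w_ie^{40r|\ell_i|}\ll\sigma^{-1}e^{-c|\ell_i|},\qquad \sum_iw_i(1+\ell_i^2)(e^{40r|\ell_i|}-1)\le1/10 .
\]
Then $|\CW(z)-1|\le1/10$ for $|z|\le20r$. If $f_A$ is the part of $f$ with indices in $A$, Cauchy's formula gives
\begin{equation}\label{eq:sup}
\E\sup_{|z|\le10r}(|f_A|+|f_A'|)^2\ll\exp\big(-c\min_{i\in A}|\ell_i|\big).
\end{equation}

The \emph{cell} of $x$ is $\{xe^{u/\sigma}:|u|\le r\}$. The weights at $xe^{u/\sigma}$ are $w_ie^{2u\ell_i}/\CW(u)$, so $\sigma$ varies by a bounded factor over a cell. Thus an interval $J\subset[\eps,\sqrt n/\eps]$ splits into $O(1+\int_J\sigma\,dx/x)$ intervals, each lying in a cell. This number is $O(1)$ for a unit interval in $[1,\sqrt n]$ and $O(\log n)$ for $[\sqrt n,2\sqrt n]$.

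The next lemma says that the coefficients of $f(u)$ contain pieces of every size.

\begin{lemma}\label{lem:scales}
Let $|u|\le r$, $\alpha_i=v_ie^{u\ell_i}$, $2\le t\le n^{1/3}$ and $e^{-t}\le\tau\le1$. There is a set $A$ of indices with $|\ell_i|\ll t$ on $A$ and $\tau/t\ll\|\alpha\|_A\ll\tau$.
\end{lemma}

\begin{proof}
We have $|\alpha_i|\ll\sigma^{-1/2}e^{-c|\ell_i|}\ll|\alpha_{i_0}|$. Suppose that $|\alpha_{i_0}|\le\tau$. By Chebyshev's inequality, $\sum_{|\ell_i|\le2}\alpha_i^2\gg1$. Add these indices to $A$ one at a time until $\|\alpha\|_A\ge\tau$ or none is left. Then $\|\alpha\|_A\asymp\tau$.

Otherwise, walk $\lfloor n/4\rfloor$ steps from $i_0$, upward if $i_0\le n/2$ and downward if not. A step from $i$ multiplies the weight by $\lambda/(i+1)$ or by $i/\lambda$, and this factor is $\gg1/(1+|\ell_i|)$. At the end of the walk $|\ell_i|\gg\sqrt n$, so $|\alpha_i|\le\tau$. Let $j$ be the first index with $|\alpha_j|\le\tau$. Its predecessor $i$ has $|\alpha_i|>e^{-t}$, so $|\ell_i|\ll t$ and $|\alpha_j|\gg\tau/t$. Take $A=\{j\}$.
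\end{proof}

\section{Technical ingredients: small ball estimates and stability}

\begin{lemma}\label{lem:lac}
Let $m$ be a sufficiently large integer, $\tau>0$, and $(\alpha_i)$ a finite real sequence. Suppose that there are index sets $A_1,\dots,A_m$ with $e^{-m/2}\le\|\alpha\|_{A_j}/(\tau e^{-4jm})\le e^{m/2}$. Then
\[
\sup_a\P\Big(\Big|\sum\alpha_i\xi_i-a\Big|\le\tau e^{-5m^2}\Big)\le e^{-cm}.
\]
\end{lemma}

\begin{proof}
First, there is $\delta>0$ such that
\begin{equation}\label{eq:spread}
\sup_a\P\Big(\Big|\sum b_i\xi_i-a\Big|\le\delta\Big)\le1-\delta\qquad\text{whenever }\sum b_i^2=1 .
\end{equation}
Indeed, let $T=\sum b_i(\xi_i-\xi_i')$ with independent copies $\xi_i'$. Then $\E T^2=2$, and $\E|T|\gg\E|\xi-\xi'|>0$ by the inequalities of Jensen and Khintchine. The Paley--Zygmund inequality gives $\P(|T|>c)\ge c$, which implies \eqref{eq:spread}.

Put $T_j=\bigcup_{k\ge j}A_k$, $T_{m+1}=\emptyset$ and $s_j=\|\alpha\|_{T_j}$. Then $s_{j+1}\le2e^{-3m}s_j$, and so $\|\alpha\|_{T_j\setminus T_{j+1}}\ge s_j/2$. Outside an event of probability $me^{-2m}$, we have $|\sum_{T_{j+1}}\alpha_i\xi_i|\le e^ms_{j+1}$ for all $j$. The event in the lemma then forces
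\[
\Big|\sum_{i\notin T_{j+1}}\alpha_i\xi_i-a\Big|\le\tau e^{-5m^2}+2e^{-2m}s_j\le\delta s_j/2\qquad(1\le j\le m).
\]
The variables outside $T_j$ determine the first $j-1$ of these conditions. Given those variables, the $j$-th condition has probability at most $1-\delta$ by \eqref{eq:spread}. The total probability is at most $(1-\delta)^m+me^{-2m}$.
\end{proof}

We use two standard facts about a function $g\not\equiv0$ analytic on a closed disc. First, dividing by a Blaschke product shows that, for fixed $R_1<R_2$,
\begin{equation}\label{eq:jensen}
\#\{\text{zeros in }|z|\le R_1\}\ll\log\Big(\max_{|z|\le R_2}|g|\Big/\max_{|z|\le R_1}|g|\Big).
\end{equation}
Second, let $\nu\ge1$, $|g|\le e^\nu$ on $|z-u_0|\le8r$ and $|g(u_0)|\ge e^{-\nu}$. Then $g$ has $O(\nu)$ zeros $\zeta_j$ in $|z-u_0|\le4r$, and
\begin{equation}\label{eq:cartan}
|g(z)|=e^{O(\nu)}\prod_j|z-\zeta_j|\qquad(|z-u_0|\le2r).
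\end{equation}
Indeed, $g_1=g/\prod(z-\zeta_j)$ satisfies $|g_1|\le e^{C\nu}$ and $|g_1(u_0)|\ge e^{-C\nu}$, and Harnack's inequality applies to $C\nu-\log|g_1|$.

\begin{prop}\label{prop:nondeg}
For $1\le t\le n^{1/3}$ we have
\begin{enumerate}[(a)]
\item $\P(|f(u)|\le e^{-t})\ll e^{-c\sqrt t}$ for each $u\in[-r,r]$;
\item $\P\big(\min_{u\in[-r,r]}(|f(u)|+|f'(u)|)\le e^{-t}\big)\ll\exp(-ct^{1/5})$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $t$ is large. For (a), apply Lemma \ref{lem:lac} with $m=\lfloor\sqrt{t/5}\rfloor$ and $\tau=1$, taking the sets from Lemma \ref{lem:scales}.

For (b), put $m=\lfloor(t/2)^{1/5}\rfloor$ and $\tau=e^{-m^5}$, so that $e^{-t}\le\tau^2$. Fix $u_0\in[-r,r]$. By a union bound over $O(t)$ points $u_0$, it suffices to bound by $O(e^{-cm})$ the probability that
\begin{equation}\label{eq:bad}
|f(u)|+|f'(u)|\le\tau^2\quad\text{for some real $u$ with }|u-u_0|\le1/t .
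\end{equation}

\emph{Step 1: splitting $f$.} Lemma \ref{lem:scales} at $u_0$ gives sets $A_j$ for the levels $\tau e^{-4jm}$, $1\le j\le m$. Let $A=\bigcup A_j$, $h=f_A$ and $f_0=f-h$, so that $h$ and $f_0$ are independent. On the disc $|z-u_0|\le3/t$ the coefficients of $h$ vary in modulus by bounded factors. Let $J=[u_0-2/t,u_0+2/t]$. Lemma \ref{lem:lac} gives
\begin{equation}\label{eq:hsb}
\sup_a\P(|h(u)-a|\le\tau e^{-5m^2})\le e^{-cm}\qquad(u\in J),
\end{equation}
and Cauchy's formula gives $\E\sup_J(|h|+|h'|)^2\ll t^2\tau^2e^{-7m}$. Using also \eqref{eq:sup} and (a), we see that outside an event of probability $O(e^{-cm})$,
\begin{equation}\label{eq:good}
\sup_J(|h|+|h'|)\le\tau,\qquad\sup_{|z|\le10r}(|f_0|+|f_0'|)\le e^m,\qquad|f_0(u_0)|\ge e^{-6m^2}.
\end{equation}

\emph{Step 2: critical points of $f_0$.} Choose the sign in $g=f_0'\pm f_0$ so that $|g(u_0)|\ge|f_0(u_0)|$. The last two bounds in \eqref{eq:good} concern $f_0$ only. When they hold, \eqref{eq:cartan} applies to $g$ with $\nu=6m^2$, and the $O(m^2)$ zeros $\zeta_j$ are determined by $f_0$.

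Suppose that \eqref{eq:bad} and \eqref{eq:good} hold. Then $|g(u)|\le2\tau$. By \eqref{eq:cartan} there is at least one zero $\zeta_j$, and the zero $\zeta$ nearest to $u$ satisfies $d:=|u-\zeta|\le e^{-cm^3}$. Thus $u_*=\operatorname{Re}\zeta$ lies in $J$. For $z$ between $u$ and $u_*$ we have $|z-\zeta_j|\le2|u-\zeta_j|$ for all $j$. Hence $|g(z)|\le e^{Cm^2}\tau$, and so $|f'(z)\pm f(z)|\le e^{Cm^2}\tau$. Integrating $(e^{\pm z}f)'$ from $u$ to $u_*$ gives
\[
|f(u_*)|\le C(\tau^2+e^{Cm^2}\tau d)\le\tau e^{-5m^2}.
\]
Given $f_0$, there are $O(m^2)$ candidates for $u_*$. By \eqref{eq:hsb}, each satisfies this inequality with conditional probability at most $e^{-cm}$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $J\subset[-r,r]$ be an interval, and let $N_J(f)$ count the zeros of $f$ in $J$.
\begin{enumerate}[(a)]
\item $\E N_J(f)^p\ll_p1$ for every $p\ge1$.
\item If $h$ is a random real analytic function on $[-r,r]$, possibly dependent on $f$, and $1\le t\le n^{1/3}$, then
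\[
\P\big(N_J(f+h)\ne N_J(f)\big)\ll\exp(-ct^{1/5})+\P\Big(\sup_{[-r,r]}(|h|+|h'|)\ge e^{-t}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sup}, \eqref{eq:jensen} and Proposition \ref{prop:nondeg}(a), $\P(N_J(f)>Ct)\ll e^{-c\sqrt t}$ for $t\le n^{1/3}$. Since $N_J(f)\le n$, part (a) follows. For (b), outside an event of the stated probability, no function $f+\theta h$ with $0\le\theta\le1$ has a multiple zero in $[-r,r]$ or vanishes at an endpoint of $J$. The number of zeros in $J$ is then independent of $\theta$.
\end{proof}

It remains to treat the neighbourhoods of $0$ and $\infty$. Let
\[
Q_n(y)=\sum_{k=0}^n\xi_{n-k}b_{n,k}y^k,\qquad b_{n,k}^2=\prod_{j<k}(1-j/n)\in[e^{-k},1].
\]
Then $P_n(x)=x^nQ_n(\sqrt n/x)/\sqrt{n!}$. Let $k_0$ and $k_\infty$ be the least $k$ with $|\xi_k|\ge1/2$ and with $|\xi_{n-k}|\ge1/2$, respectively, or $n+1$ if there is none in $[0,n]$. Put
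\[
B_0=k_0^2+\log\Big(2+\sum_{i\le n}|\xi_i|\frac{2^i}{\sqrt{i!}}\Big),\qquad
B_\infty=k_\infty^2+\log\Big(2+\sum_{k\le n}|\xi_{n-k}|(3/4)^k\Big).
\]

\begin{lemma}\label{lem:ends}
\begin{enumerate}[(a)]
\item We have $N_{[-1,1]}\ll B_0$ and $N_{\{|x|\ge2\sqrt n\}}\ll B_\infty$. All moments of $B_0$ and $B_\infty$ are bounded uniformly in $n$.
\item For fixed $M>1$, the expectations of $N_{\{0\}}$, $N_{\pm(0,M]}$ and $N_{\pm((1+1/M)\sqrt n,\infty)}$ converge as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k_0\le n$, then $\max_{|z|\le1}|P_n|\ge\frac12(k_0!)^{-1/2}$ by Cauchy's estimate, and we apply \eqref{eq:jensen} with radii $1$ and $2$. If $k_0=n+1$, we use $N_\R\le n$. The same argument applies to $Q_n$ with radii $1/2$ and $3/4$. The variables $k_0,k_\infty$ have geometric tails, and the two sums have bounded means.

(b) Almost surely, $P_n\to P_\infty=\sum_{i\ge0}\xi_ix^i/\sqrt{i!}$ locally uniformly. After relabelling $\xi_{n-k}$ as $\xi_k$, likewise $Q_n\to Q_\infty=\sum_{k\ge0}\xi_ky^k$ in the unit disc. Fix $x>0$, or take $x=\sqrt n/y$ with fixed $0<y<1$, and choose $\eps$ accordingly. Up to sign, $f$ converges almost surely on $|z|\le10r$ to the function built in the same way from $P_\infty$ or $Q_\infty$. So Proposition \ref{prop:nondeg} passes to the limit, for every $t$. Hence almost surely neither series has a multiple real zero other than $0$, and neither vanishes at a prescribed nonzero real point. At $0$, the polynomials eventually vanish to the same order as their limits. By Hurwitz's theorem, the counts in (b) converge almost surely. They are bounded in $L^2$ by (a) and Corollary \ref{cor:stab}(a), so their means converge.
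\end{proof}

\section{Edgeworth expansion for the density of zeros}

Let $K(a,b)=\phi(a)\,\E|G+b|$. Since $\frac{d^2}{db^2}\E|G+b|=2\phi(b)$, we have
\begin{equation}\label{eq:K}
\pi K(a,b)=e^{-a^2/2}\big(1+b^2/2-\chi(b)\big).
\end{equation}
The Taylor terms of $K$ of degrees $0$, $2$ and $4$ are
\[
\frac1\pi,\qquad K_2=\frac{b^2-a^2}{2\pi},\qquad K_4=\frac1\pi\Big(\frac{a^4}8-\frac{a^2b^2}4-\frac{b^4}{24}\Big).
\]
At a point $x$, define
\begin{gather*}
\Psi_x(y)=\sum_i\Big(K(yv_i,yv_i\ell_i)-\frac1\pi\Big),\qquad q_4=\sum_iK_4(v_i,v_i\ell_i),\\
q_3=\frac1{72}(\mathcal D^2K)(0,0),\qquad\text{where }\mathcal D=\sum_iv_i^3(\partial_a+\ell_i\partial_b)^3 .
\end{gather*}
By \eqref{eq:orth}, $\sum K_2(v_i,v_i\ell_i)=0$. By Lemma \ref{lem:w}(b), $\sum|v_i|^p(1+|\ell_i|)^p\ll_p\sigma^{1-p/2}$ for $p\ge1$. Taylor's formula and the bound $K\ll1+|b|$ therefore give
\begin{equation}\label{eq:Psi}
\Psi_x(y)\ll\min(y^2,\sqrt\sigma|y|),\qquad\Psi_x(y)=q_4y^4+O(y^6/\sigma^2),\qquad|q_3|+|q_4|\ll1/\sigma .
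\end{equation}
We also set
\[
\beta^2=\E\xi^2\one_{\xi^2\le\sigma},\qquad\gamma=\E\min\big(|\xi|^3/\sqrt\sigma,\sqrt\sigma|\xi|\big),\qquad\CE^\pm(J)=\E N_{\pm J,\xi}-\E N_{\pm J,G}.
\]
For large $\sigma$, we have $\beta=1-o(1)$ and $\sigma^{-1/2}\ll\gamma\le1$.

\begin{prop}\label{prop:edge}
Let $J$ be an interval in the cell of $x_0\in[1,2\sqrt n]$, where $\sigma(x_0)$ is sufficiently large. Then
\[
\CE^\pm(J)=\int_J\rho(x)\frac{\sigma(x)}x\,dx+O(\sigma(x_0)^{-2}),
\]
where $\rho(x)=\E\Psi_x(\xi/\beta)+O(\gamma^2)$. If $\E\xi^4<\infty$, then more precisely
\[
\rho(x)=\E\Psi_x(\xi/\beta)-3q_4+\kappa_3^2q_3+O(\sigma^{-3/2}).
\]
\end{prop}

Put $\Lambda=\log\sigma(x_0)$ and $\eta=e^{-\Lambda^6}$. For $x$ in the cell and $(s,t)\in\R^2$, write
\[
u_i=v_i(s+t\ell_i),\qquad R=\sqrt{s^2+t^2},\qquad\varphi(s,t)=\prod_i\hat\xi(u_i).
\]
Thus $\varphi$ is the characteristic function of $(F,\frac x\sigma F')$, and $\sum u_i^2=R^2$.

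\subsection{Decay of the characteristic function}

\begin{lemma}\label{lem:char}
If $\Lambda^4\le R\le\eta^{-3}$, then $|\varphi|+|\partial_t\varphi|+|\partial_t^2\varphi|\ll e^{-c\Lambda^8}$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $|\hat\xi(u)|\le e^{-u^2/4}$ for $|u|\le\delta$. We claim that
\begin{equation}\label{eq:claim}
\sum_iu_i^2\one_{|u_i|\le\delta}\gg\Lambda^8 .
\end{equation}
This is clear if all $|u_i|\le\delta$. Otherwise let $j$ be the least index with $|u_j|>\delta$, and put $H=\lfloor\sigma\Lambda^{-7}\rfloor$. Lemma \ref{lem:w}(b) gives $|\ell_j|\ll\Lambda^6$, and then Lemma \ref{lem:w}(a) gives $j-H\ge i_0/2$. By Lemma \ref{lem:w}(c), $|v_{j-k}|=(1+O(1/\Lambda))|v_j|$ for $0\le k\le H$.

Consider the affine function $p(k)=s+t\ell_{j-k}$. Since $|u_{j-H}|\le\delta<|u_j|$, we have $|p(H)|\le2|p(0)|$. Hence $|p(k)|\ge|p(0)|/2$ for $0\le k\le H/6$. So $\delta/4\le|u_{j-k}|\le\delta$ for $1\le k\le H/6$, which proves \eqref{eq:claim}.

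By \eqref{eq:claim}, the product $\prod|\hat\xi(u_i)|$ is $O(e^{-c\Lambda^8})$ even with two factors omitted. As $|\hat\xi'|,|\hat\xi''|\le1$ and $\sum|v_i\ell_i|\ll\sqrt\sigma$, the two derivatives cost a factor $O(\sigma)$, which is absorbed.
\end{proof}

\subsection{Proof of Proposition \ref{prop:edge}}

\emph{Step 1: smoothing.} Let $N^\eta$ count the zeros of $F+\eta G$ in $J$, where $G$ is independent of $F$. In the local variable at $x_0$, these are the zeros of $f+\eta G\sqrt\CW$. Corollary \ref{cor:stab}(b) with $t=\Lambda^6/2$ gives $\P(N^\eta\ne N_{\pm J})\ll\exp(-c\Lambda^{6/5})$. Since $\P(|f(0)+\eta G|\le\eta y)\le y$, the bounds \eqref{eq:sup} and \eqref{eq:jensen} give $\|N^\eta\|_2\ll\Lambda^6$. By Cauchy--Schwarz,
\[
\E N_{\pm J}=\E N^\eta+O(\sigma(x_0)^{-2}).
\]
The area formula gives $\E N^\eta=\int_J\E[|F'|\eta^{-1}\phi(F/\eta)]\,dx$. Define
\[
\CK[\psi]=\frac1{4\pi^2}\iint_{\R^2}\frac{2\psi(s,0)-\psi(s,t)-\psi(s,-t)}{t^2}\,ds\,dt .
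\]
By Fourier inversion and the identity $\pi|y|=\int(1-\cos ty)t^{-2}dt$,
\[
\E N^\eta=\int_J\CK[\varphi e^{-\eta^2s^2/2}]\,\frac\sigma x\,dx .
\]
In view of \eqref{eq:KRG}, we take $\rho=\CK[\varphi e^{-\eta^2s^2/2}]-1/\pi$. The same identities give
\begin{equation}\label{eq:KK}
\CK\big[e^{-\beta^2R^2/2}e^{\ii(as+bt)}\big]=K(a/\beta,b/\beta).
\end{equation}

\emph{Step 2: a norm.} For a function $p$ on $[-1,1]$ let
\[
\|p\|=\sup|p|+2\sup|p'|+\int_0^1|2p(0)-p(\tau)-p(-\tau)|\,\frac{d\tau}{\tau^2}.
\]
This norm is submultiplicative. Indeed, the second difference of $p_1p_2$ is $p_1(0)$ times that of $p_2$, plus $p_2(0)$ times that of $p_1$, plus a term of modulus at most $2\tau^2\sup|p_1'|\sup|p_2'|$. The norm is also dominated by the $C^2$ norm.

Write $\|\psi\|_{s,t}$ for the norm of $\tau\mapsto\psi(s,t+\tau)$. Then
\begin{equation}\label{eq:Kbound}
\CK[\psi e^{-\eta^2s^2/2}]\ll\int_\R\Big(\|\psi\|_{s,0}+\int_{|t|\ge1}\|\psi\|_{s,t}\frac{dt}{t^2}\Big)e^{-\eta^2s^2/2}\,ds .
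\end{equation}

\emph{Step 3: the expansion.} Let $R\le2\Lambda^4$. In this step, all norms and error terms refer to $\|\cdot\|_{s,t}$. Put $\epsilon_i=|v_i|(1+|\ell_i|)(1+R)$. Then $\max\epsilon_i=o(1)$ and $\sum\epsilon_i^p\ll_p\sigma^{1-p/2}(1+R)^p$. Let
\[
g(u)=\hat\xi(u)-1+\frac{\beta^2u^2}2=\E\Big[e^{\ii u\xi}-1-\ii u\xi+\frac{u^2\xi^2}2\one_{\xi^2\le\sigma}\Big].
\]
At $u=u_i$, the expression in brackets has $C^2$ norm $O(|\xi|^3\epsilon_i^3)$ when $\xi^2\le\sigma$. When $\xi^2>\sigma$ it has norm $O(|\xi|\epsilon_i)$, because $\int_0^1(1-\cos b\tau)\tau^{-2}d\tau\ll|b|$. Moreover, $g(0)=g'(0)=0$, and $g''(u)\to0$ as $u\to0$ and $\sigma\to\infty$. Therefore
\[
\sum\|g(u_i)\|\ll\gamma(1+R)^3,\qquad\sum\|g(u_i)\|\le o(1)(1+R)^2 .
\]
Expanding $\log\hat\xi(u_i)$ to second order in $\hat\xi(u_i)-1$ gives $\varphi=e^{-\beta^2R^2/2}e^S$, where
\[
S=\Sigma-\frac{\beta^4}8\sum u_i^4+O\big(\gamma^3(1+R)^6\big),\qquad\Sigma=\sum g(u_i).
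\]
Here $\|S\|\ll\gamma(1+R)^3$ and $\|S\|\le o(1)(1+R)^2$. Since $e^S=1+S+S^2/2+O(\|S\|^3e^{\|S\|})$,
\[
\varphi=e^{-\beta^2R^2/2}\Big(1+\Sigma-\frac{\beta^4}8\sum u_i^4+\frac{\Sigma^2}2\Big)+O(\gamma^3e^{-R^2/8}).
\]
Thus $\varphi=\psi_1+O(\gamma^2e^{-R^2/8})$, where $\psi_1=e^{-\beta^2R^2/2}(1+\Sigma)$.

If $\E\xi^4<\infty$, then $\gamma\ll\sigma^{-1/2}$ and $1-\beta^2\ll1/\sigma$. Also $\Sigma=\frac{\kappa_3}6\sum(\ii u_i)^3+O((1+R)^4/\sigma)$. In this case $\varphi=\psi_2+O(\sigma^{-3/2}e^{-R^2/8})$, where
\[
\psi_2=\psi_1+e^{-R^2/2}\Big(-\frac18\sum u_i^4+\frac{\kappa_3^2}{72}\Big(\sum(\ii u_i)^3\Big)^2\Big).
\]

\emph{Step 4: integration.} Since $|g''|\le2$, we have $\|\psi_j\|_{s,t}\ll e^{-R^2/8}$ on the whole plane. By Lemma \ref{lem:char}, $\|\varphi-\psi_j\|_{s,t}\ll\eta^2$ for $2\Lambda^4\le R\le\eta^{-2}$. For larger $R$ this norm is $O(1)$. So the region $R\ge2\Lambda^4$ contributes $O(\eta)$ to \eqref{eq:Kbound} for $\psi=\varphi-\psi_j$. Removing the factor $e^{-\eta^2s^2/2}$ from $\psi_j$ costs $O(\eta^2)$. Hence $\rho+1/\pi$ equals $\CK[\psi_1]+O(\gamma^2)$, and it equals $\CK[\psi_2]+O(\sigma^{-3/2})$ when $\E\xi^4<\infty$.

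By \eqref{eq:KK}, $\CK[e^{-\beta^2R^2/2}]=1/\pi$ for all $\beta$, so $\CK[R^2e^{-\beta^2R^2/2}]=0$. As $\Sigma=\sum(\hat\xi(u_i)-1)+\beta^2R^2/2$, we get $\CK[\psi_1]=1/\pi+\E\Psi_x(\xi/\beta)$. Finally, differentiating \eqref{eq:KK} in $a$ and $b$ shows that $\CK[\psi_2-\psi_1]=-3q_4+\kappa_3^2q_3$. \qed

\section{Completing the proofs of Theorems \ref{thm:E} and \ref{thm:heavy}}

\subsection{The constants}\label{sec:bulk}
Let $x_n=\sqrt n-\log n$, and let $x\le x_n$ be large. A Poisson variable of mean $x^2$ exceeds $n$ with probability at most $e^{-c\log^2n}$. So $\mu=x^2+O(n^{-10})$ and $\sigma=x+O(n^{-10})$, and every integer $i$ with $|i-\mu|\le\sigma\log x$ lies in $[0,n]$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
|v_i|=(2\pi x^2)^{-1/4}e^{-\ell_i^2/4}\Big(1+O\Big(\frac{1+|\ell_i|^3}x\Big)\Big)\qquad(|\ell_i|\le\log x).
\end{equation}
Unimodality and Lemma \ref{lem:w}(b) then give
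\begin{equation}\label{eq:tail}
\sum_{|\ell_i|>\log x}|v_i|(1+|\ell_i|)^4\ll e^{-c\log^2x}.
\end{equation}
The $\ell_i$ have spacing $1/\sigma$. Comparing sums with integrals, we find for $p=3,4$ and $0\le j\le4$ that
\[
\sum_i|v_i|^p\ell_i^j=x(2\pi x^2)^{-p/4}\Big(\int_\R\ell^je^{-p\ell^2/4}d\ell+O(1/x)\Big).
\]
For $p=4$ and $j=0,2,4$, the integral is $\sqrt\pi$ times $1,\frac12,\frac34$. Hence
\[
q_4=\frac1{2\pi^{3/2}x}\Big(\frac18-\frac18-\frac1{32}\Big)+O(x^{-2})=\frac{C_1}x+O(x^{-2}).
\]
On the positive axis, the case $p=3$ gives $\mathcal D=A(\partial_a^3+2\partial_a\partial_b^2)$ up to coefficients $O(x^{-3/2})$, where $A^2=\sqrt2/(3\sqrt\pi x)$. By \eqref{eq:K}, the derivatives $\partial_a^6$, $\partial_a^4\partial_b^2$, $\partial_a^2\partial_b^4$ of $\pi K$ at the origin are $-15$, $3$, $1$. So
\[
q_3=\frac{A^2}{72\pi}(-15+4\cdot3+4\cdot1)+O(x^{-2})=\frac{C_2}x+O(x^{-2}).
\]
On the negative axis the signs of $v_i^3$ alternate. Pairing consecutive terms shows that all coefficients of $\mathcal D$ are $O(x^{-3/2})$, so $q_3=O(x^{-3})$.

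\subsection{Proof of Theorem \ref{thm:E}}
Use the second estimate of \eqref{eq:Psi} when $\xi^2\le x$ and the first when $\xi^2>x$. For large $x\le x_n$, Proposition \ref{prop:edge} then gives
\[
\rho(x)=\rho^\pm(x)+O\big(x^{-3/2}+\E\min(\xi^6/x^2,\xi^2)\big),\qquad\rho^\pm(x):=\frac{C^\pm_\xi-C_1\E\xi^4\one_{\xi^2>x}}x .
\]
The error is integrable at infinity, because $\int_0^\infty\min(\xi^6/x^2,\xi^2)\,dx=2\xi^4$. Summing over cells, we obtain
\begin{equation}\label{eq:mid}
\Big|\CE^\pm([a,b])-\int_a^b\rho^\pm\,dx\Big|\le\delta(M)\qquad(M\le a\le b\le x_n),
\end{equation}
where $\delta(M)$ is independent of $n$ and tends to $0$ as $M\to\infty$.

Fix a large $M$. On $[x_n,(1+1/M)\sqrt n]$ we have $\sigma\gg M$. Also $\rho\ll1/\sigma$ there, since \eqref{eq:Psi} implies $\Psi_x(y)\ll y^4/\sigma$. So, for large $n$, every subinterval $J$ of this interval satisfies
\begin{equation}\label{eq:edgeE}
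\CE^\pm(J)\ll\int_J\frac{dx}x+M^{-2}\ll\frac1M .
\end{equation}
As $\int_{x_n}^{\sqrt n}|\rho^\pm|\,dx=o(1)$, part (i) follows from \eqref{eq:mid} and \eqref{eq:edgeE}.

For (ii), let $d_n=\CE^\pm((0,\infty))-\int_1^{\sqrt n}\rho^\pm\,dx$. Split $(0,\infty)$ at $M$, $x_n$ and $(1+1/M)\sqrt n$. Apply Lemma \ref{lem:ends}(b), for $\xi$ and for $G$, to the two outer pieces, and \eqref{eq:mid} and \eqref{eq:edgeE} to the two inner ones. This gives a number $a_M$ with
\[
\limsup_n|d_n-a_M|\le\delta(M)+C/M .
\]
Since $M$ is arbitrary, $d_n$ converges. By Fubini's theorem,
\[
\int_1^{\sqrt n}\rho^\pm\,dx=\frac{C^\pm_\xi}2\log n+\frac{|C_1|}2T_\xi(n).
\]
The formulas for the half-lines now follow from the next lemma, which is proved in Appendix \ref{app:G}. Adding them and $\E N_{\{0\}}$ gives the formula for $\R$. \qed

\begin{lemma}\label{lem:G}
There is a constant $c_G^+$ such that $\E N_{\pm(0,\infty),G}=\frac1\pi\sqrt n+\frac1{4\pi}\log n+c_G^++o(1)$.
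\end{lemma}

\subsection{Proof of Theorem \ref{thm:heavy}}
We first record the properties of $\vartheta$.

\begin{lemma}\label{lem:theta}
With $g=g(\ell)=ae^{-\ell^2/4}$, we have
\[
\vartheta(a)=-\int_\R\big(K(g,\ell g)-1/\pi\big)\,d\ell .
\]
Moreover, $\min(a^4,1)\ll\vartheta(a)\ll\min(a^4,|a|)$ and $a\vartheta'(a)\ll\min(a^4,1)$.
\end{lemma}

\begin{proof}
The function $e^{-g^2/2}(1+\ell^2g^2/2)-1$ is the derivative of $\ell(e^{-g^2/2}-1)$, so its integral is zero. The identity now follows from \eqref{eq:K} and \eqref{eq:theta}.

For $|a|\le10$, the bounds follow from \eqref{eq:theta}, since $\chi(b)\asymp\min(b^4,b^2)$ and $b\chi'(b)\ll b^4$. Let $|a|\ge10$, and note that $|dg|=\frac12|\ell g|\,d\ell$. On the set where $1\le|g|\le2$ we have $\chi(\ell g)\gg|\ell g|$, so $\vartheta(a)\gg1$. Next,
\begin{equation}\label{eq:dK}
|g\,\partial_g[K(g,\ell g)]|+|\partial_\ell[K(g,\ell g)]|\ll(1+|\ell|)|g|e^{-g^2/4},
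\end{equation}
where $g$ and $\ell$ are treated as independent variables. Thus $a\vartheta'(a)\ll1+\int_0^\infty e^{-g^2/4}dg\ll1$, which also gives $\vartheta(a)\ll|a|$.
\end{proof}

Let $x\le x_n$ be large, $|y|\le2x^3$ and $a=y(2\pi x^2)^{-1/4}$. We claim that
\begin{equation}\label{eq:riem}
\Psi_x(y)=-x\vartheta(a)+O\big(\min(a^4,1)\log^8x\big).
\end{equation}
Put $h(g,\ell)=K(g,\ell g)-1/\pi$ if $|a|\ge1$. If $|a|<1$, subtract $K_2(g,\ell g)$ as well; this changes neither the sum $\Psi_x(y)$ nor the integral in Lemma \ref{lem:theta}. By \eqref{eq:dK} in the first case and Taylor's formula in the second,
\[
|h|+|g\partial_gh|+|\partial_\ell h|\ll\min(a^4,1)(1+|\ell|)^4\qquad(|g|\ll|a|).
\]
On $|\ell|\le\log x$, insert \eqref{eq:stirling} and replace the sum by an integral. Both steps are within the error in \eqref{eq:riem}. For $|\ell|>\log x$, use $h\ll|g|(1+|\ell|)$ in the first case and $h\ll g^4(1+|\ell|)^4$ in the second. By \eqref{eq:tail}, this range is negligible in both the sum and the integral. This proves \eqref{eq:riem}.

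Put $D(x)=x\,\E\vartheta(\xi(2\pi x^2)^{-1/4})$. By Lemma \ref{lem:theta}, $D(x)\ll1$ and
\[
D(x)\gg\E\min(\xi^4/x,x).
\]
Since $\E\xi^4=\infty$, it follows that $xD(x)\to\infty$. Lemma \ref{lem:theta} also gives $\vartheta(a/\beta)=(1+o(1))\vartheta(a)$ uniformly in $a$, as $x\to\infty$. By that lemma and \eqref{eq:Psi}, the event $|\xi|>x^3$ contributes $O(x^{-5/2})$ to both $\E\Psi_x(\xi/\beta)$ and $D(x)$. So \eqref{eq:riem} yields
\[
\E\Psi_x(\xi/\beta)=-(1+o(1))D(x).
\]
For any fixed $T$, Cauchy--Schwarz gives
\[
\gamma\le T^3\sigma^{-1/2}+\big(\E\xi^2\one_{|\xi|>T}\big)^{1/2}\big(\E\min(\xi^4/\sigma,\sigma)\big)^{1/2},
\]
and hence $\gamma^2=o(D(x))$. Thus $\rho(x)=-(1+o(1))D(x)$ in Proposition \ref{prop:edge}, on both half-lines.

Sum over the cells in $[M,x_n]$. By Corollary \ref{cor:stab}(a) and Lemma \ref{lem:ends}(a), the regions $|x|\le M$ and $|x|\ge x_n$ contain $O_M(\log n)$ zeros on average. This is negligible compared with $\int_1^{\sqrt n}D\,dx$, because $xD(x)\to\infty$. For the same reason, so is $\int_{x_n}^{\sqrt n}D\,dx\ll\log n$. Letting $n\to\infty$ and then $M\to\infty$, we get
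\[
\E N_{\R,G}-\E N_{\R,\xi}=(2+o(1))\int_1^{\sqrt n}D(x)\,dx .
\]
The substitution $t=x^2$ completes the proof. \qed

\section{Completing the proof of Theorem \ref{thm:V}}

\subsection{Localization}
Let $m=\lfloor\sqrt n\rfloor$. Group the coefficients into the independent blocks
\[
Y_j=(\xi_i:\ i\le n,\ j\le\sqrt i<j+1),\qquad0\le j\le m .
\]
Call a function $X$ of these blocks \emph{localized at $k$ with weight $\omega$} if $\|X\|_4\le\omega$ and
\[
\big\|X-\E[X\mid Y_j:|j-k|\le R]\big\|_4\le\omega(1+R)^{-4}\qquad(R=0,1,2,\dots).
\]
If $X'$ is localized at $k'$ with weight $\omega'$, then taking $R$ just below $|k-k'|/2$ shows that
\begin{equation}\label{eq:cov}
\Cov(X,X')\ll\omega\omega'(1+|k-k'|)^{-4}.
\end{equation}

\begin{lemma}\label{lem:loc}
Let $J$ be an interval in the cell of $x\in[1,2\sqrt n]$, let $x_*=\min(x,\sqrt n)$, and let $0\le k\le m$ satisfy $|k-x_*|\le2$. Then $N_{\pm J}$ is localized at $k$ with weight $O(1)$. The variables $B_0$ and $B_\infty$ are localized at $0$ and at $m$, respectively, with weight $O(1)$.
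\end{lemma}

\begin{proof}
Let $X^*$ be obtained from $X$ by resampling the blocks with $|j-k|>R$. By Jensen's inequality it suffices to bound $\|X-X^*\|_4$, and we may assume that $R\le m$ is large.

For $X=N_{\pm J}$, each resampled index satisfies $|i-x_*^2|\ge(R-2)x_*$. Since $|\mu-x_*^2|\ll\sigma\ll x_*$, this gives $|\ell_i|\gg R$. Apply \eqref{eq:sup} and Corollary \ref{cor:stab}(b) with $t=\min(c'R,n^{1/3})\gg R^{2/3}$, where $c'$ is small. We get $\P(X\ne X^*)\ll\exp(-cR^{2/15})$. H\"older's inequality and Corollary \ref{cor:stab}(a) finish this case.

For $B_0$ and $B_\infty$, the first $R$ and the last $R$ coefficients, respectively, are unchanged. So $k_0$ or $k_\infty$ changes with probability $O(e^{-cR})$, and the sum inside the logarithm changes by $O(e^{-cR})$ in $L^1$. Since $\log^4(1+y)\ll y$, the claim follows.
\end{proof}

\subsection{The variance}
Let $Z_k^\pm=N_{\pm(k,k+1]}$ for $1\le k<m$. Each is localized at $k$ with weight $O(1)$. The count $N_I$ is the sum of the $L+O(1)$ variables $Z^\pm_k$ whose intervals lie in $I$, plus a remainder. The remainder has $L^2$ norm $O(1)$ if $I\subset[-\sqrt n,\sqrt n]$ and $O(\log n)$ otherwise. In both cases this is $o(\sqrt L)$.

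Let $k\to\infty$ with $\sqrt n-k\to\infty$, and consider the entire functions
\[
F^\pm(z)=e^{-(k+z)^2/2}P_n(\pm(k+z)).
\]
They form a tight family, since $\E|F^\pm(z)|^2\le e^{2(\operatorname{Im}z)^2}$. At fixed real points their coefficients tend to zero uniformly, so Lindeberg's condition holds. With $x=k+u$ and $y=k+u'$, their covariances are
\[
e^{-(x^2+y^2)/2}\sum_{i\le n}\frac{(\pm xy)^i}{i!},
\]
with the plus sign for two equal superscripts and the minus sign otherwise. With the plus sign, this tends to $e^{-(u-u')^2/2}$. With the minus sign, it is an alternating sum of a unimodal sequence whose largest term tends to zero, so it tends to zero. Hence $(F^+,F^-)$ converges in law to two independent copies of the gaussian function $e^{-z^2/2}P_\infty(z)$, which is stationary on $\R$.

Almost surely the limit has no multiple real zeros and no zeros at integers, as in the proof of Lemma \ref{lem:ends}(b). Let $Z_d$ be its number of zeros in $(d,d+1]$. By Hurwitz's theorem, the counts converge jointly in law. They are bounded in $L^4$, so for each fixed $d$,
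\[
\E Z^\pm_k\to\E Z_0=1/\pi,\qquad\Cov(Z_k^\pm,Z_{k+d}^\pm)\to\Cov(Z_0,Z_d),\qquad\Cov(Z^+_k,Z^-_{k+d})\to0 .
\]
Together with \eqref{eq:cov}, this gives $\E N_I=(1/\pi+o(1))L$ and
\[
\Var N_I=\Big(\sum_{d\in\Z}\Cov(Z_0,Z_d)+o(1)\Big)L .
\]
The sum does not depend on $\xi$ or $I$. Taking $\xi=G$ and $I=\R$, Theorem \ref{thm:DV} identifies it as $C_W>0$.

\subsection{The rate of convergence}
The following lemma is proved in Appendix \ref{app:stein}.

\begin{lemma}\label{lem:stein}
Let $W=\sum_{k=0}^mX_k$, where $X_k$ is localized at $k$ with weight $\omega_k$. If $\Var W>0$, then $d_K(W)\ll(\sum_k\omega_k^4)^{1/2}/\Var W$.
\end{lemma}

Let $W$ count the zeros in $I$ with $1<|x|\le2\sqrt n$, and put $W'=W+C(B_0+B_\infty)$. For a suitable $C$, Lemma \ref{lem:ends}(a) gives
\[
W\le N_I\le W' .
\]
Assign the zeros with $k<|x|\le k+1$ to the site $k$ for $1\le k<m$, and those with $m<|x|\le2\sqrt n$ to the site $m$. By Lemma \ref{lem:loc}, both $W$ and $W'$ have the form required in Lemma \ref{lem:stein}. Only $O(L)$ weights are nonzero. All are $O(1)$, except that $\omega_m\ll\log n$ when $I\not\subset[-\sqrt n,\sqrt n]$. So $\sum\omega_k^4\ll L$.

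Since $\|W'-W\|_2\ll1$, the means of $W,N_I,W'$ differ by $O(1)$. So do their standard deviations, which have order $\sqrt L$. It follows that $d_K(W)+d_K(W')\ll L^{-1/2}$. It also follows that the three matching normal distribution functions differ by $O(L^{-1/2})$. As $\P(W'\le z)\le\P(N_I\le z)\le\P(W\le z)$, we conclude that $d_K(N_I)\ll L^{-1/2}$.

Conversely, $N_I$ is integer valued and has variance $O(L)$. By Chebyshev's inequality it has an atom of mass $\gg L^{-1/2}$, and $d_K(N_I)$ is at least half of this mass. \qed

\section{Further discussion}

Two questions about Weyl polynomials remain open. The first concerns the constant $c_\xi$. Our proof shows that it exists but gives no closed formula, since it involves the real zeros of $P_\infty$ and of $\sum\xi_ky^k$ near the origin. The second concerns the next term in the variance. Theorem \ref{thm:E} suggests that $\Var N_\R-2C_W\sqrt n=O(\log n)$ when $\E\xi^4<\infty$. A proof would need a two-point version of Proposition \ref{prop:edge}, which we have not established. The conjectures of \cite{ANW} for other ensembles are not addressed here.

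\appendix

\section{Proof of Lemma \ref{lem:G}}\label{app:G}

By \eqref{eq:KRG}, we must show that $\int_0^\infty\sigma\,dx/x-\sqrt n-\frac14\log n$ converges. From $\mu=\lambda(1-w_n)$ and $\sigma^2=\lambda\,d\mu/d\lambda$ we get
\[
1-\sigma^2/x^2=w_n(1+n-\mu).
\]
In particular $\mu\le x^2$ and $\sigma\le x$, so $\ell_n\ge\sqrt n-x$ for $x\le\sqrt n$. Use Lemma \ref{lem:w}(b) for $x\ge1$, and $w_n\le1/n!$ for $x\le1$. This gives
\[
0\le1-\sigma/x\ll e^{-c(\sqrt n-x)}\qquad(x\le\sqrt n).
\]
For $x=\sqrt n+\tau$ with $\tau$ fixed, the central limit theorem for Poisson variables shows that $\sigma/x$ tends to the standard deviation of $G$ conditioned on $G\le-2\tau$. By dominated convergence, $\int_0^{\sqrt n+T}\sigma\,dx/x-\sqrt n$ converges for each fixed $T>0$.

Now let $x\ge\sqrt n+T$ with $T$ large, and put $q=n/x^2$. The weight $w_{n-k}$ is proportional to $q^kb_{n,k}^2$, where $b_{n,k}=0$ for $k>n$, and $0\le1-b_{n,k}^2\le k(k-1)/(2n)$. Let $Y$ be geometric with $\P(Y=k)=(1-q)q^k$. Its variance is $V=q/(1-q)^2$, and $\E Y^4\ll q/(1-q)^4$. Hence
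\[
\E\Big[(1-b_{n,Y}^2)\Big(1+\frac{(Y-\E Y)^2}V\Big)\Big]\ll\frac1{n(1-q)^2}\ll\frac1{(x-\sqrt n)^2}+\frac1n .
\]
So $\sigma^2$ equals $V$ up to this relative error. Since $\sqrt V/x=\sqrt n/(x^2-n)$,
\[
\int_{\sqrt n+T}^\infty\frac\sigma x\,dx=\frac12\log\frac{2\sqrt n+T}T+O\Big(\frac1{T^2}+\frac1n\Big).
\]
As $T$ is arbitrary, the sequence in question is Cauchy. \qed

\section{Proof of Lemma \ref{lem:stein}}\label{app:stein}

We combine the resampling scheme of \cite{Ch} with the monotonicity argument of \cite{SZ}. Normalize so that $\E W=0$ and $\Var W=1$. Let $Y'$ be an independent copy of $Y=(Y_j)$, and let $Y^{(j)}$ be $Y$ with $Y_j$ replaced by $Y_j'$. Put
\[
\Delta_j=W(Y)-W(Y^{(j)}),\qquad D_j=\E[\Delta_j\mid Y_0,\dots,Y_j,Y_j'].
\]
Both change sign when $Y_j$ and $Y_j'$ are swapped, and $\sum_j\E[D_j\mid Y]=W$. So for Lipschitz $g$,
\begin{equation}\label{eq:ibp}
\E Wg(W)=\frac12\sum_j\E\big[D_j(g(W)-g(W-\Delta_j))\big].
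\end{equation}
In particular, $\frac12\sum\E D_j\Delta_j=1$. Also $\E|D_j|\Delta_j=0$.

Let $g$ be the bounded solution of $g'(w)-wg(w)=\one_{w\le z}-\Phi(z)$. By \cite[Lemma 2.3]{CGS}, $|g'|\le1$, and $wg(w)$ is increasing and bounded in modulus by $1$. So, up to an additive constant, $g'$ is a difference of two nondecreasing functions bounded by $1$. By \eqref{eq:ibp},
\[
\P(W\le z)-\Phi(z)=\E\Big[g'(W)\Big(1-\frac12\sum_jD_j\Delta_j\Big)\Big]+\frac12\sum_j\E\Big[D_j\int_0^{\Delta_j}(g'(W)-g'(W-u))\,du\Big].
\]
For nondecreasing $h$ we have
\[
0\le\int_0^{\Delta}(h(W)-h(W-u))\,du\le\Delta\big(h(W)-h(W-\Delta)\big).
\]
Swapping $Y_j$ and $Y_j'$ gives $\frac12\E[|D_j|\Delta_j(h(W)-h(W-\Delta_j))]=\E[|D_j|\Delta_jh(W)]$. Therefore
\begin{equation}\label{eq:SZ}
d_K(W)\le\frac12\Big(\Var\sum_jD_j\Delta_j\Big)^{1/2}+2\Big(\Var\sum_j|D_j|\Delta_j\Big)^{1/2}.
\end{equation}

It remains to bound the two variances. Write $X_k^R=\E[X_k\mid Y_j:|j-k|\le R]$, and set
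\[
\Delta_j^R=\sum_{|k-j|\le R}\big(X_k^R(Y)-X_k^R(Y^{(j)})\big),\qquad\bar\omega_j=\sum_k\omega_k(1+|j-k|)^{-2}.
\]
Since $X_k^R$ does not involve $Y_j$ when $R<|j-k|$, we have $\|X_k(Y)-X_k(Y^{(j)})\|_4\ll\omega_k(1+|j-k|)^{-4}$. Hence $\|\Delta_j\|_4\ll\bar\omega_j$ and
\[
\|\Delta_j-\Delta_j^R\|_4\ll\sum_k\omega_k\big(1+\max(R,|j-k|)\big)^{-4}\le\bar\omega_j(1+R)^{-2}.
\]
The same bounds hold for $D_j$ and $D_j^R=\E[\Delta^R_j\mid Y_0,\dots,Y_j,Y_j']$. Both $\Delta_j^R$ and $D_j^R$ depend only on the pairs $(Y_l,Y_l')$ with $|l-j|\le2R$.

Let $T_j$ denote either $D_j\Delta_j$ or $|D_j|\Delta_j$. Then $T_j$ is within $O(\bar\omega_j^2(1+R)^{-2})$ in $L^2$ of a function of those pairs. Taking $R$ just below $|j-k|/4$ gives $\Cov(T_j,T_k)\ll\bar\omega_j^2\bar\omega_k^2(1+|j-k|)^{-2}$. By Young's inequality,
\[
\Var\sum_jT_j\ll\sum_j\bar\omega_j^4\ll\sum_k\omega_k^4 .
\]
Inserting this in \eqref{eq:SZ} and undoing the normalization proves the lemma. \qed

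\end{document}
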